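# Global large strong solutions to the 3D full compressible Navier–Stokes equations with temperature-dependent coefficients: the sharp range of exponents for uniform bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Little is known about large strong solutions of the three-dimensional compressible Navier–Stokes equations with viscosities proportional to $\theta^\alpha$ and heat conductivity proportional to $\theta^\beta$. Li, Lu and Shang obtained global solutions at high far-field temperature when $2\le\alpha<\beta<\alpha+2$ and $4\alpha-3\beta<4$. We prove global existence for all $\alpha>1/2$ and $\alpha+\beta>1$, a range containing every inverse-power molecular model. The initial density and temperature may have arbitrarily large relative variation. Both stay within their initial ranges, up to a relative error that vanishes in the high-temperature limit. For every other pair $(\alpha,\beta)$ we show that such pointwise bounds fail, by an arbitrarily large factor.

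## 1. Introduction

A viscous, heat-conducting ideal gas in $\mathbb R^3$, with density $\rho$, velocity $u$ and temperature $\theta$, obeys the full compressible Navier–Stokes system
$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
\rho\dot u+R\nabla(\rho\theta)=\operatorname{div}(\theta^\alpha S(u)),\\
\rho\dot\theta+R\rho\theta\operatorname{div}u=\theta^\alpha S(u):\nabla u+\kappa\operatorname{div}(\theta^\beta\nabla\theta).
\end{cases}\tag{1.1}
$$
Here $\dot f=f_t+u\cdot\nabla f$ and $S(u)=\mu(\nabla u+\nabla u^\top)+\lambda\operatorname{div}u\,I$. The specific heat is normalized to one, and $R,\kappa,\mu>0$, $2\mu+3\lambda\ge0$. Given constants $\bar\rho,\bar\theta>0$, we impose
$$
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad(\rho,u,\theta)\to(\bar\rho,0,\bar\theta)\ \text{ as }|x|\to\infty.\tag{1.2}
$$
A *strong solution* on $[0,T]$ has $\rho$ and $\theta$ bounded away from zero and satisfies
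$$
(\rho-\bar\rho,u,\theta-\bar\theta)\in C([0,T];H^2),\quad(u,\theta-\bar\theta)\in L^2(0,T;H^3),\quad(u_t,\theta_t)\in L^2(0,T;H^1).
$$

For constant coefficients, Matsumura and Nishida [19] constructed global solutions near equilibrium. Huang and Li [12] allowed large oscillations and vacuum when the energy is small. Wen and Zhu [22] and Li [14] treated further classes of data with vacuum at infinity. Some restriction on the data is necessary, since Gu and Huang [9] have constructed imploding solutions for a range of adiabatic exponents.

For density-dependent viscosities, Li, Lu, Shang and Yu [17] obtained global solutions around a large far-field density. For barotropic flows, Danchin [5] justified the high viscosity limit when the density perturbation is small in a critical norm.

Kinetic theory leads to temperature-dependent coefficients. An intermolecular potential proportional to $r^{-b}$ gives $\alpha=\beta=\frac12+\frac2b$; see [3]. One-dimensional results for large data include [18], for adiabatic exponents near one, and [6, 21], for small $\alpha$. The paper [16] treats high temperature with vacuum on an interval, for $\alpha>2$ and $\beta>2\alpha+4$. In three dimensions, see [8] for weak–strong uniqueness, [2] for local solutions and [23] for small global solutions.

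The closest work is that of Li, Lu and Shang [15]. They fix $\bar\rho$ and a bound for $\|(\rho_0-\bar\rho,u_0,\theta_0-\bar\theta)\|_{H^2}$, and assume
$$
2\le\alpha<\beta<\alpha+2,\qquad4\alpha-3\beta<4,\qquad|\rho_0/\bar\rho-1|,\ |\theta_0/\bar\theta-1|\le\tfrac14.\tag{1.3}
$$
For large $\bar\theta$ they obtain a global strong solution with $|\rho/\bar\rho-1|,|\theta/\bar\theta-1|\le\frac13$. They ask what happens when $0<\alpha<2$ and $\beta\le\alpha$. Note that (1.3) excludes the kinetic case $\alpha=\beta$.

Our first result holds for arbitrary exponents and is stated in terms of a single parameter.

**Theorem 1.1** (Global existence). *Let $\alpha,\beta\in\mathbb R$ and $C_0\ge1$. There are $\sigma_0,C>0$, depending only on $C_0,\alpha,\beta,\mu,\lambda,\kappa,R$, with the following property. Suppose that*
$$
\Big\|\frac{\rho_0}{\bar\rho}-1\Big\|_{H^2}+\frac{\|u_0\|_{H^2}}{\bar\theta^{1/2}}+\Big\|\frac{\theta_0}{\bar\theta}-1\Big\|_{H^2}\le C_0,\qquad\frac{\rho_0}{\bar\rho}\ge\frac1{C_0},\qquad\frac{\theta_0}{\bar\theta}\ge\frac1{C_0},\tag{1.4}
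$$
*and*
$$
\sigma:=\bar\rho^2\bar\theta^{1-2\alpha}+\bar\rho^2\bar\theta^{1-\alpha-\beta}+\min\{1,\bar\theta^{\alpha-\beta}\}\,\bar\theta^{-1}\|u_0\|_{H^2}^2\le\sigma_0.\tag{1.5}
$$
*Then (1.1)–(1.2) has a unique global strong solution. For all $t\ge0$,*
$$
\|\rho/\bar\rho-1\|_{H^2}+\bar\theta^{-1/2}\|u\|_{H^2}+\|\theta/\bar\theta-1\|_{H^2}\le C,\tag{1.6}
$$
$$
\begin{aligned}
\inf\rho_0-C\sigma^{1/4}\bar\rho&\le\rho\le\sup\rho_0+C\sigma^{1/4}\bar\rho,\\
\inf\theta_0-C\sigma^{1/4}\bar\theta&\le\theta\le\sup\theta_0+C\sigma^{1/4}\bar\theta.
\end{aligned}\tag{1.7}
$$
*If $\Phi_t$ is the flow of $u$ and $k=R/(2\mu+\lambda)$, then for $t>0$*
$$
\begin{aligned}
\Big\|\frac{\bar\rho}{\rho(t,\Phi_t)}-1-e^{-k\bar\rho\bar\theta^{1-\alpha}t}\Big(\frac{\bar\rho}{\rho_0}-1\Big)\Big\|_{L^\infty}&\le C\sigma^{1/4},\\
\|\theta(t)/\bar\theta-1\|_{L^\infty}&\le C\big(\bar\rho\bar\theta^{-\beta}/t\big)^{1/2}+C\sigma^{1/4}.
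\end{aligned}\tag{1.8}
$$
*Finally, $\rho_t\in L^\infty(0,\infty;H^1)$, $(u_t,\theta_t)\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1)$, and $\|(\nabla\rho,\nabla u,\nabla\theta)(t)\|_{H^1}\to0$ as $t\to\infty$.*

**Corollary 1.2** (High temperature). *Assume*
$$
\alpha>\tfrac12,\qquad\alpha+\beta>1.\tag{1.9}
$$

*(i) Fix $\bar\rho>0$ and $C_0\ge1$. There are $C^*$ and $C$ such that, for $\bar\theta\ge C^*$, all data with $\|(\rho_0-\bar\rho,u_0,\theta_0-\bar\theta)\|_{H^2}\le C_0$ and $\rho_0\ge1/C_0$ generate a global strong solution. It satisfies*
$$
\inf\rho_0-C\bar\theta^{-\gamma_0}\le\rho\le\sup\rho_0+C\bar\theta^{-\gamma_0},\qquad|\theta/\bar\theta-1|\le C\bar\theta^{-\gamma_0},
$$
*where $\gamma_0=\frac14\min\{1,2\alpha-1,\alpha+\beta-1\}$.*

*(ii) Suppose also that $\beta>\alpha$. Let $(\rho_0,u_0,\theta_0)$ be any $H^2$ perturbation of a positive constant state, with $\rho_0,\theta_0>0$. Then $(\rho_0,\Gamma^{1/2}u_0,\Gamma\theta_0)$ generates a global strong solution for all large $\Gamma$.*

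Under (1.9), a density perturbation of relative size $a<1$ thus produces deviations of size at most $a+o(1)$ as $\bar\theta\to\infty$. For all other exponents, no multiple of $a$ is an upper bound.

**Theorem 1.3** (Sharpness). *Let $\bar\rho>0$, and suppose that $\alpha\le\frac12$ or $\alpha+\beta\le1$. For every $M\ge1$ there is $\rho_0$, with $\rho_0-\bar\rho$ a Schwartz function and*
$$
0<a:=\|\rho_0/\bar\rho-1\|_{L^\infty}\le\frac1{2M},
$$
*such that for all sufficiently large $\bar\theta$ the data $(\rho_0,0,\bar\theta)$ generate no global strong solution satisfying*
$$
|\rho/\bar\rho-1|\le Ma,\qquad|\theta/\bar\theta-1|\le Ma.\tag{1.10}
$$

**Remark 1.1.** Corollary 1.2(i) contains the fixed-density theorem of [15]. Taking $\bar\rho$ large and $\bar\theta$ at least a suitable power of $\bar\rho$ in Theorem 1.1 gives the other $H^2$ existence theorem of that paper. The range (1.9) includes $\alpha=\beta=\frac12+\frac2b$ for every $b>0$. Moreover, (1.4) allows temperature perturbations of order $\bar\theta$, so the transport coefficients need not be nearly constant. We do not revisit the decay rates of [15].

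**Remark 1.2.** Theorem 1.3 is a statement about pointwise bounds and does not assert blow-up. Whether solutions remain smooth at high temperature outside (1.9) is left open. For hard spheres, $\alpha=\beta=\frac12$, multiplying $\theta$ by $\Gamma$ and $u$ by $\Gamma^{1/2}$ is a symmetry of (1.1) up to a change of time scale. There the question is equivalent to the one at temperature one. Our counterexamples have small amplitude, so they do not decide the particular pair of constants $(\frac14,\frac13)$ used in [15].

The proofs rest on the following observations.

- **The velocity.** We use the slow time $\bar\rho\bar\theta^{1-\alpha}t$, as in [15]; compare [5]. The first two terms of $\sigma$ then measure the inertia and the thermal relaxation time. Instead of estimating $\dot u$ and $\dot\theta$, we estimate $z=\operatorname{div}S(u)-R\nabla\rho$. This is a differentiated form of the effective flux and effective velocity of [11, 10]. Its equation contains no time derivative of $\theta$, so no relation between $\alpha$ and $\beta$ is needed.
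- **The temperature.** The $H^2$ estimate of a large temperature contains a critical term. We absorb it with a modulus of continuity obtained from the Krylov–Safonov theorem.
- **The density.** The specific volume solves a damped transport equation. Its $H^2$ estimate is closed by a logarithmic inequality of Beale–Kato–Majda type [1] with an exponentially decaying weight, following an idea of [15].
- **Sharpness.** For $\alpha\le\frac12$ the bounds are destroyed by focusing sound waves, which we detect by linearization in the spirit of Rauch [20]. In the remaining case they are destroyed by viscous heating. There we use the unboundedness of Riesz transforms on $L^\infty$, as in [7].

Section 2 contains the scaling and some auxiliary lemmas. Theorem 1.1 and Corollary 1.2 are proved in Section 3, and Theorem 1.3 in Section 4.

## 2. Preliminaries

We write $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm, and set
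$$
\|f\|=\|f\|_2,\qquad[f]=\|\nabla f\|_{H^1},\qquad\mathcal Lu=\operatorname{div}S(u),\qquad\mathcal R=\nabla^2\Delta^{-1}.
$$
Thus $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$ with $\mu+\lambda>0$. Since $2\mu+3\lambda\ge0$,
$$
S(u):\nabla u\ge0,\qquad\int S(u):\nabla u\,dx\ge\mu\|\nabla u\|^2.\tag{2.1}
$$

For $\ell>0$ and $\omega=\bar\rho\bar\theta^{1-\alpha}$, substitute
$$
(\rho,u,\theta)(t,x)=(\bar\rho\rho',\ \omega\ell u',\ \bar\theta\theta')(\omega t,\ x/\ell)
$$
and drop the primes. The far-field state becomes $(1,0,1)$, and (1.1) becomes
$$
\begin{cases}
\dot\rho=-\rho\operatorname{div}u,\\
\varepsilon\rho\dot u+R\nabla(\rho\theta)=\operatorname{div}(\theta^\alpha S(u)),\\
\rho\dot\theta+R\rho\theta\operatorname{div}u=\theta^\alpha S(u):\nabla u+\delta^{-1}\kappa\operatorname{div}(\theta^\beta\nabla\theta),
\end{cases}\tag{2.2}
$$
where
$$
\varepsilon=\ell^2\bar\rho^2\bar\theta^{1-2\alpha},\qquad\delta=\ell^2\bar\rho^2\bar\theta^{1-\alpha-\beta}.\tag{2.3}
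$$

We use the standard local theory; see [15, Proposition 2.1] and [19].

**Proposition 2.1.** *If $(\rho_0-1,u_0,\theta_0-1)\in H^2$ and $\inf\rho_0,\inf\theta_0>0$, then (2.2) has a unique strong solution on some interval $[0,T_*]$. The time $T_*$ depends only on the parameters, the $H^2$ norm and the lower bounds.*

The signs of $\alpha$ and $\beta$ play no role here. One iterates the transport equation for $\rho$ and linear parabolic equations with principal parts $\rho^{-1}\theta^\alpha\mathcal L$ and $\rho^{-1}\theta^\beta\Delta$. On bounded sets of $H^2$, the other terms are bounded in $H^1$ by $C(1+\|(u,\theta-1)\|_{H^3}^{3/4})$. For short times the iteration is therefore bounded in the strong class and contracts at the $L^2$ level.

For $f,g\in H^2$ and $v\in H^1$, the Sobolev and Gagliardo–Nirenberg inequalities give
$$
\|f\|_\infty+\|\nabla f\|_3+\|\nabla f\|_6\le C[f],\qquad[fg]\le C[f][g],\qquad\|fv\|_{H^1}\le C[f]\|v\|_{H^1},\tag{2.4}
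$$
$$
\begin{gathered}
\|f\|_\infty^2\le C\|\nabla f\|\|\nabla^2f\|,\qquad\|\nabla f\|_4^2\le C\|f\|_\infty\|\nabla^2f\|,\\
\|f\|_\infty+\|\nabla f\|_3\le C\|f\|^{1/4}\|\nabla^2f\|^{3/4},\qquad\|v\|_3^2\le C\|v\|\|\nabla v\|.
\end{gathered}\tag{2.5}
$$
In particular, $[\phi(f)]\le C[f]$ for smooth $\phi$, with $C$ depending only on $\phi$ and the range of $f$.

Let $\operatorname{osc}_hw=\sup_{|x-y|\le h}|w(x)-w(y)|$.

**Lemma 2.2.** *(i) For $w\in H^3$ and $h>0$,*
$$
\big\||\nabla w||\nabla^2w|\big\|\le C\operatorname{osc}_hw\,\|\nabla^3w\|+Ch^{-1}\|w\|_\infty\|\nabla^2w\|.
$$
*(ii) If $f\in H^2$, $\|f\|\le\Lambda$ and $\eta>0$, then*
$$
\|\mathcal Rf\|_\infty\le\eta+C(\eta,\Lambda)\|f\|_\infty\log(e+[f]).
$$

*Proof.* (i) Let $w_h$ be a mollification of $w$ at scale $h$, and let $v=w-w_h$. Then
$$
|\nabla w||\nabla^2w|\le|\nabla w_h||\nabla^2w|+|\nabla v||\nabla^2w_h|+|\nabla v||\nabla^2v|.
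$$
For the first two terms, use $\|\nabla^jw_h\|_\infty\le Ch^{-j}\|w\|_\infty$ and $\|\nabla v\|\le Ch\|\nabla^2w\|$. For the third, use $\|v\|_\infty\le\operatorname{osc}_hw$ and
$$
\|\nabla^jv\|_{6/j}\le C\|v\|_\infty^{1-j/3}\|\nabla^3v\|^{j/3},\qquad j=1,2.
$$

(ii) Split the frequencies at $2^{-j}$ and $2^j$. Bernstein's inequality gives
$$
\|\mathcal Rf\|_\infty\le C\big(2^{-3j/2}\|f\|+j\|f\|_\infty+2^{-j/2}\|\nabla^2f\|\big).
$$
Take the least $j\ge1$ for which the first and last terms add up to at most $\eta$. ∎

We also need the Krylov–Safonov theorem [13] in the following form. Let $w$ be a bounded classical solution of $w_t=b\Delta w$ on $(t-\varrho^2,t]\times\mathbb R^3$, where $\Lambda^{-1}\le b\le\Lambda$. Then
$$
\operatorname{osc}_hw(t)\le C(h/\varrho)^{\gamma'}\sup|w|,\tag{2.6}
$$
with $C$ and $\gamma'>0$ depending only on $\Lambda$.

**Lemma 2.3.** *Let $b$ be Hölder continuous, with $\Lambda^{-1}\le b\le\Lambda$ and $\nabla b\in L^\infty(0,T;H^1)$. Let $w\in C([0,T];H^2)\cap L^2(0,T;H^3)$, with $w_t\in L^2(0,T;H^1)$, solve $w_t-\delta^{-1}b\Delta w=F$. Then*
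$$
\inf w(0)-\int_0^t\|F\|_\infty\,ds\le w(t)\le\sup w(0)+\int_0^t\|F\|_\infty\,ds.\tag{2.7}
$$
*Moreover, for $0<h\le1$,*
$$
\operatorname{osc}_hw(t)\le C\big(\sup|w|+\|w(0)\|_{H^2}\big)h^\gamma+2\int_{(t-\delta)_+}^t\|F\|_\infty\,ds,\tag{2.8}
$$
*where $C$ and $\gamma>0$ depend only on $\Lambda$.*

*Proof.* Rescale time so that $\delta=1$. Let $v$ be the positive part of $w$ minus the right-hand side of (2.7). Testing with $v$ gives
$$
\tfrac12\tfrac d{dt}\|v\|^2+\Lambda^{-1}\|\nabla v\|^2\le C\|\nabla b\|_6\|v\|^{1/2}\|\nabla v\|^{3/2}.
$$
Hence $v=0$ by Gronwall's inequality. The lower bound is symmetric.

Put $t_0=(t-1)_+$. Let $w^1$ solve $w^1_t=b\Delta w^1$ with $w^1(t_0)=w(t_0)$. It exists in the same class by the $H^2$ energy estimate, and it is classical after time $t_0$ by interior regularity. By (2.7),
$$
|w^1|\le\sup|w|,\qquad|w(t)-w^1(t)|\le\int_{t_0}^t\|F\|_\infty\,ds.
$$
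It remains to bound $\operatorname{osc}_hw^1(t)$. If $t\ge h$, apply (2.6) with $\varrho=h^{1/2}$.

If $t<h$, let $\tilde w$ be a mollification of $w(0)$ at scale $h^{1/2}$. Up to a factor $C\|w(0)\|_{H^2}$, the quantities $\|w(0)-\tilde w\|_\infty$, $\|\Delta\tilde w\|_\infty$ and $\operatorname{osc}_h\tilde w$ are at most $h^{1/4}$, $h^{-3/4}$ and $h^{1/2}$. Applying (2.7) to $w^1-\tilde w$ gives $\operatorname{osc}_hw^1(t)\le C\|w(0)\|_{H^2}h^{1/4}$. ∎

## 3. Global Existence of Large Strong Solutions

In this section $\ell=1$, and $(\rho,u,\theta)$ is a strong solution of (2.2) on $[0,T]$. We denote the rescaled data again by $(\rho_0,u_0,\theta_0)$. Put $m^2=\varepsilon\|u_0\|_{H^2}^2$. Then $m\le C_0$ and
$$
\sigma=\varepsilon+\delta+m^2\min\{1,\delta/\varepsilon\}.
$$
We assume $\sigma\le1$ and set $E=\varepsilon+\delta+m^2$, so that $E\le1+C_0^2$. Fix $\Lambda=\Lambda(C_0)$ with $2/\Lambda\le\rho_0,\theta_0\le\Lambda/2$.

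Define
$$
z=\mathcal Lu-R\nabla\rho,\qquad X=[\rho],\qquad Y=[\theta],\qquad Z=\|z\|_{H^1},\qquad V=[\nabla u].
$$
By ellipticity of $\mathcal L$,
$$
\|\nabla^2u\|\le C(\|z\|+X),\qquad V\le C(Z+X).\tag{3.1}
$$
The quantities to be controlled are
$$
\begin{gathered}
A_1=\sup_{[0,T]}X^2+\int_0^TX^2dt,\qquad A_2=\sup_{[0,T]}Y^2,\\
A_3=\varepsilon\sup_{[0,T]}\big(\|\nabla u\|^2+\|z\|^2\big)+\int_0^TZ^2dt.
\end{gathered}
$$

**Proposition 3.1.** *There are $K_1,K_2,K_3,\sigma_0$, depending only on $C_0,\alpha,\beta,\mu,\lambda,\kappa,R$, such that if $\sigma\le\sigma_0$ and*
$$
\Lambda^{-1}\le\rho,\theta\le\Lambda,\qquad A_1\le2K_1,\qquad A_2\le2K_2,\qquad A_3\le2K_3E,\tag{3.2}
$$
*then*
$$
\tfrac32\Lambda^{-1}\le\rho,\theta\le\tfrac23\Lambda,\qquad A_1\le K_1,\qquad A_2\le K_2,\qquad A_3\le K_3E.
$$

### 3.1. Proof of Proposition 3.1

The constants $c,C$ depend only on $C_0$ and the physical parameters. For $i=1,2,3$, a constant $C_i$ may also depend on $K_1,\dots,K_i$. None of them depends on $T,\varepsilon,\delta$ or $m$. We shall prove that
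$$
A_1\le C,\qquad A_2\le C_1,\qquad A_3\le C_2E
$$
when $\sigma$ is small in terms of $K_1,K_2,K_3$. The constants can then be chosen in the order $K_1,K_2,K_3,\sigma_0$.

Throughout, we assume (3.2) and take $\sigma$ small in this sense. Energy identities at the top order are justified by Friedrichs mollification.

#### 3.1.1. Zero-order estimates

**Lemma 3.2.** *For $0\le t\le T$,*
$$
\varepsilon\|u\|^2+\|\rho-1\|^2+\|\theta-1\|^2+\int_0^T\big(\|\nabla u\|^2+\delta^{-1}\|\nabla\theta\|^2\big)ds\le C,\tag{3.3}
$$
$$
\int_0^t\|\nabla u\|^2ds\le C(m^2+t).\tag{3.4}
$$

*Proof.* Test the momentum equation with $u$ and the temperature equation with $1-1/\theta$. This gives the entropy identity
$$
\begin{aligned}
&\frac d{dt}\int\Big(\frac\varepsilon2\rho|u|^2+R(\rho\log\rho-\rho+1)+\rho(\theta-1-\log\theta)\Big)dx\\
&\qquad+\int\Big(\theta^{\alpha-1}S(u):\nabla u+\frac\kappa\delta\theta^{\beta-2}|\nabla\theta|^2\Big)dx=0.
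\end{aligned}\tag{3.5}
$$
With (2.1), it yields (3.3). The momentum equation alone gives
$$
\frac\varepsilon2\frac d{dt}\int\rho|u|^2dx+c\|\nabla u\|^2\le R\int(\rho\theta-1)\operatorname{div}u\,dx\le C\|\nabla u\|,
$$
and (3.4) follows. ∎

Combining (3.1)–(3.3), we have
$$
\int_0^T\big(\|\nabla u\|^2+V^2+X^2\big)dt\le C_3,\qquad1+\|\nabla u\|_{H^1}^2+\|z\|^2\le C_3E/\varepsilon.\tag{3.6}
$$

#### 3.1.2. Estimates of the temperature

Let $W=\int_1^\theta s^\beta ds$ and $D=\|\Delta W\|_{H^1}$. Then $[W]$ is comparable to $Y$, and
$$
\dot W-\delta^{-1}b\Delta W=f,\qquad b=\frac{\kappa\theta^\beta}\rho,\qquad f=\frac{\theta^{\alpha+\beta}}\rho S(u):\nabla u-R\theta^{\beta+1}\operatorname{div}u.\tag{3.7}
$$
We first estimate the source $f$.

**Lemma 3.3.** *Let $\delta\le\tau\le1$, and let $J\subset[0,T]$ be an interval of length at most $\tau$. Then*
$$
\int_J\|f\|_\infty\,dt\le C_3(\sigma\tau/\delta)^{1/2}.\tag{3.8}
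$$
*Moreover, there is a function $\mathfrak r\ge0$ with $\int_0^T\mathfrak r\,dt\le C_3\sigma^{1/2}$ such that*
$$
VY^2+\Big|\int\nabla f\cdot\nabla W\,dx\Big|+\Big|\int\Delta f\,\Delta W\,dx\Big|\le C_3\sigma^{1/2}\delta^{-1}D^2+\mathfrak r.\tag{3.9}
$$

*Proof.* By (2.4) and (2.5),
$$
[f]\le C_2(V+V^2),\qquad\|f\|_{H^1}\le C_2(1+V)\|\nabla u\|_{H^1},\qquad\|f\|_\infty\le C(1+\|\nabla^2u\|)V.
$$
Since $Y^2\le C(\|\nabla\theta\|^2+D^2)$,
$$
(V+X)Y\le C\delta^{1/2}(V^2+X^2)+C\delta^{-1/2}\big(\|\nabla\theta\|^2+D^2\big).\tag{3.10}
$$
By (3.3), (3.6) and $\delta\le\sigma$, the right-hand side has the form required in (3.9). This takes care of $VY^2\le C_2VY$.

*Case 1: $\delta\ge\varepsilon$.* Here $E=\sigma$, so $\int_0^TZ^2dt\le C_3\sigma$. The two integrals in (3.9) are at most
$$
C[f]Y\le C_2\big(Z^2+(V+X)Y\big),
$$
and (3.10) applies. Also,
$$
\int_J\|f\|_\infty\,dt\le C\int_J(V+V^2)\,dt\le C_3(\tau^{1/2}+\sigma).
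$$
This implies (3.8), because $\sigma\ge\delta$ and $\tau\ge\delta$.

*Case 2: $\delta<\varepsilon$.* Here $E/\varepsilon\le\sigma/\delta$. By (3.6),
$$
\|f\|_{H^1}+\|f\|_\infty\le C_3(\sigma/\delta)^{1/2}\big(V+\|\nabla u\|\big).
$$
The Cauchy–Schwarz inequality gives (3.8). After integration by parts, the two integrals in (3.9) are at most
$$
C\|f\|_{H^1}D\le C_3\sigma^{1/2}\big(\delta^{-1}D^2+V^2+\|\nabla u\|^2\big).
$$
By (3.6), this proves (3.9). ∎

**Lemma 3.4.** *We have $A_2\le C_1$, and*
$$
\int_0^T(Y^2+D^2)\,dt\le C_2\delta,\qquad Y(t)^2\le C_2\delta/t+C_3\sigma^{1/2},\tag{3.11}
$$
$$
\inf\theta_0-C_3\sigma^{1/4}\le\theta\le\sup\theta_0+C_3\sigma^{1/4}.\tag{3.12}
$$

*Proof.* **Step 1: Energy estimates.** For $1\le A\le C_2$, put $\mathcal Y_A=A\|\nabla W\|^2+\|\Delta W\|^2$. Test (3.7) with $-A\Delta W$, and test its gradient with $-\nabla\Delta W$. After integration by parts, the convection terms are bounded by
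$$
CA\big(\|\nabla u\|_\infty[W]^2+\|\nabla^2u\|_3\|\nabla W\|_6\|\Delta W\|\big)\le CAVY^2.
$$
The derivative of $b$ contributes at most $\delta^{-1}\|\Delta W\nabla b\|\|\nabla\Delta W\|$. Using (3.9) and absorbing its first term, we obtain
$$
\mathcal Y_A'+\frac c\delta\big(A\|\Delta W\|^2+\|\nabla\Delta W\|^2\big)\le\frac C\delta\|\Delta W\nabla b\|^2+CA\mathfrak r.\tag{3.13}
$$
Since $\|\nabla b\|_6\le C_2$, we have $\|\Delta W\nabla b\|^2\le C_2\|\Delta W\|\|\nabla\Delta W\|$. A sufficiently large $A=C_2$ therefore gives
$$
\mathcal Y_A'+c\delta^{-1}D^2\le C_2\mathfrak r.
$$
Together with (3.3), this proves the first part of (3.11). It also gives $\mathcal Y_A(t)\le\mathcal Y_A(s)+C_3\sigma^{1/2}$ for $s<t$. Averaging over $s\in(0,t)$ proves the second part.

**Step 2: Pointwise estimates.** We apply Lemma 2.3 to $W$ with $F=f-u\cdot\nabla W$. The coefficient $b$ is Hölder continuous, because $b-\kappa\in L^\infty(0,T;H^2)$ and $b_t\in L^\infty(0,T;L^2)$. By (3.6) and (3.11),
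$$
\int_0^T\|u\cdot\nabla W\|_\infty\,dt\le C\int_0^T\big(\|\nabla u\|+V\big)D\,dt\le C_3\delta^{1/2}.
$$
Thus $F$ also satisfies (3.8).

Take $\tau=\delta\sigma^{-1/2}$. For $t\le\tau$, (3.12) follows from (2.7). For $t\ge\tau$, (3.11) gives $\|\theta-1\|_\infty\le C_3\sigma^{1/4}$. This suffices, since $\inf\theta_0\le1\le\sup\theta_0$.

Next take $\tau=\delta$ in (3.8). Then (2.8) gives
$$
\operatorname{osc}_hW(t)\le Ch^\gamma+C_3\sigma^{1/2},\qquad0<h\le1.\tag{3.14}
$$

**Step 3: A bound independent of $K_2$.** We have $|\nabla b|\le C(|\nabla\rho|+|\nabla W|)$. By Lemma 2.2(i),
$$
\|\Delta W\nabla b\|^2\le C_1\|\Delta W\|\|\nabla\Delta W\|+C(\operatorname{osc}_hW)^2\|\nabla\Delta W\|^2+Ch^{-2}\|\Delta W\|^2.
$$
By (3.14), we can fix $h$, independently of the $K_i$, so that the middle term is absorbed in (3.13). The other two terms are absorbed by taking a large $A=C_1$. Hence $\mathcal Y_A(t)\le\mathcal Y_A(0)+C_3\sigma^{1/2}\le C_1$. ∎

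#### 3.1.3. Estimates of the velocity

**Lemma 3.5.** *We have $A_3\le C_2E$. Moreover, $Z=Z_1+Z_2$ with $Z_1,Z_2\ge0$ and*
$$
\|Z_1\|_{L^1(0,T)}+\|Z_2\|_{L^2(0,T)}\le C_3\sigma^{1/4}.\tag{3.15}
$$

*Proof.* Write the momentum equation as
$$
\varepsilon\dot u=b_0z+g,\qquad b_0=\frac{\theta^\alpha}\rho,\qquad g=\frac{S(u)\nabla\theta^\alpha+R(\theta^\alpha-\theta)\nabla\rho}\rho-R\nabla\theta.\tag{3.16}
$$

**Step 1: Energy estimates.** Let
$$
\mathcal E_1=\frac12\int S(u):\nabla u\,dx-R\int(\rho-1)\operatorname{div}u\,dx.
$$
We have $z=\operatorname{div}(S(u)-R(\rho-1)I)$ and $\nabla\dot u=(\nabla u)^{\textstyle\cdot}+O(|\nabla u|^2)$. With the mass equation, this gives
$$
\Big|\mathcal E_1'+\int\dot u\cdot z\,dx\Big|\le C\int\big(|\nabla u|^2+|\nabla u|^3\big)dx.
$$
Testing (3.16) with $z$ therefore yields
$$
\varepsilon\mathcal E_1'+c\|z\|^2\le C\|g\|^2+C\varepsilon(1+V)\|\nabla u\|^2.\tag{3.17}
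$$

Commuting the material derivative with $\mathcal L$ and $\nabla$, we find
$$
\varepsilon\dot z=\mathcal L(b_0z+g)+\varepsilon H,\qquad|H|\le C\big(|\nabla u||\nabla^2u|+|\nabla u||\nabla\rho|+|\nabla^2u|\big).
$$
By (3.1), $\|H\|\le C_1V(1+\|z\|)$. Also $\|\nabla b_0\|_6\le C_2$, so
$$
\langle\mathcal L(b_0z),z\rangle\le-c\|\nabla z\|^2+C_2\|z\|^{1/2}\|\nabla z\|^{3/2}.
$$
Testing with $z$ gives
$$
\varepsilon\frac d{dt}\|z\|^2+c\|\nabla z\|^2\le C_2\|z\|^2+C\|\nabla g\|^2+C_1\varepsilon V\|z\|(1+\|z\|).\tag{3.18}
$$

Set $\mathcal E=B\mathcal E_1+\|z\|^2$, where $B=C_2$ is large enough that $B$ times (3.17) absorbs the term $C_2\|z\|^2$. By (3.3),
$$
c\big(\|\nabla u\|^2+\|z\|^2\big)-C_2\le\mathcal E\le C_2\big(1+\|\nabla u\|^2+\|z\|^2\big).\tag{3.19}
$$
By (3.1) and (3.6), the terms on the right that carry a factor $\varepsilon$ add up to at most
$$
C_2\varepsilon\|\nabla u\|^2+C_3(\varepsilon E)^{1/2}Z\big(\|\nabla u\|+Z+X\big).
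$$
Since $\varepsilon E\le C\sigma$, Young's inequality gives
$$
\varepsilon\mathcal E'+cZ^2\le C_2\|g\|_{H^1}^2+C_2\varepsilon\|\nabla u\|^2+C_3\varepsilon E\big(\|\nabla u\|^2+X^2\big).\tag{3.20}
$$

**Step 2: The term $g$.** By (2.4),
$$
\|g\|_{H^1}\le C_1Y\big(1+\|\nabla u\|_\infty+\|\nabla^2u\|_3\big).
$$
Fix $\eta>0$, depending only on $K_1,K_2$ and the fixed parameters, so that $2C_2\eta^2Z^2$ can be absorbed in (3.20). By (3.11), there is $t_1=C_2\delta$ such that
$$
\|g\|_{H^1}\le C_1Y(1+Z)\le\eta Z+C_1Y\qquad(t\ge t_1).
$$
For $t\le t_1$ we use (2.5) instead:
$$
\|g\|_{H^1}\le C_2\big(1+\|\nabla u\|^{1/4}V^{3/4}\big)\le\eta Z+C_2\big(1+\|\nabla u\|\big).
$$
Consequently,
$$
\begin{aligned}
\varepsilon\mathcal E'+cZ^2\le{}&C_2\Big(Y^2+\varepsilon\|\nabla u\|^2+\mathbf 1_{\{t\le t_1\}}\big(1+\|\nabla u\|^2\big)\Big)\\
&+C_3\varepsilon E\big(\|\nabla u\|^2+X^2\big).
\end{aligned}\tag{3.21}
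$$
We have $\varepsilon\mathcal E(0)\le C_2E$. Integrate (3.21) and use (3.3), (3.4), (3.11) and (3.19). This gives $A_3\le C_2E+C_3\varepsilon E\le C_2E$.

**Step 3: Smallness after the initial layer.** Let $t_2=\sigma^{1/2}$, so that $t_2\ge t_1$. Put $Z_1=Z\mathbf 1_{\{t\le2t_2\}}$ and $Z_2=Z-Z_1$. Then $\|Z_1\|_{L^1}\le C_3t_2^{1/2}$.

If $T>2t_2$, then by (3.2) and (3.3) there is $s\in[t_2,2t_2]$ at which $\|\nabla u\|^2+\|z\|^2\le C_3/t_2$. Integrating (3.21) from $s$ gives
$$
\int_s^TZ^2dt\le C_3(\varepsilon/t_2+\varepsilon+\delta)\le C_3\sigma^{1/2}.
$$
This proves (3.15). ∎

#### 3.1.4. Estimates of the density

**Lemma 3.6.** *Let $q=1/\rho-1$, and let $\Phi_t$ be the flow of $u$. Then $A_1\le C$, and*
$$
\|q(t,\Phi_t)-e^{-kt}q(0)\|_\infty\le C_3\sigma^{1/4}.\tag{3.22}
$$

*Proof.* Put $\mathcal G=\nabla u-k\mathcal R(\rho-1)$. Then $\nabla\mathcal G=\nabla^2\mathcal L^{-1}z$, so $[\mathcal G]\le CZ$. Since $\operatorname{div}u=k(\rho-1)+\operatorname{tr}\mathcal G$, the mass equation reads
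$$
\dot q+kq=(1+q)\operatorname{tr}\mathcal G.\tag{3.23}
$$
Integration along the flow, together with (3.15), gives (3.22). In particular,
$$
\|q(t)\|_\infty\le Ce^{-kt}+C_3\sigma^{1/4}.\tag{3.24}
$$

Let $n=[q]$, which is comparable to $X$. Differentiating (3.23) once and twice, we obtain
$$
(n^2)'+2kn^2\le C\|\nabla u\|_\infty n^2+C\|\nabla^2u\|_4\|\nabla q\|_4\,n+C(1+n)Zn.
$$
The decomposition of $\nabla u$, (2.5) and Lemma 2.2(ii) give, for any $\eta>0$,
$$
\|\nabla^2u\|_4\le C(\|\nabla q\|_4+Z),\qquad\|\nabla q\|_4^2\le C\|q\|_\infty n,
$$
$$
\|\nabla u\|_\infty\le\eta+C(\eta)\|q\|_\infty\log(e+n^2)+CZ.
$$
Choose $\eta$ small, independently of the $K_i$. Since $n\le C_1$,
$$
(n^2)'+kn^2\le C\|q\|_\infty\log(e+n^2)\,n^2+C_1Zn.
$$
Now insert (3.24) and $Z=Z_1+Z_2$. The contribution of $C_3\sigma^{1/4}$ is absorbed, and we get
$$
(n^2)'+\frac k2n^2\le Ce^{-kt}(e+n^2)\log(e+n^2)+C_1(Z_1+Z_2^2).\tag{3.25}
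$$
Dividing by $(e+n^2)\log(e+n^2)$ and integrating gives
$$
\log\log(e+n^2)\le C+C_3\sigma^{1/4}.
$$
Thus $n\le C$. Integrating (3.25) once more gives $\int_0^Tn^2dt\le C$. ∎

Since $\inf q(0)\le0\le\sup q(0)$, (3.22) implies
$$
\inf\rho_0-C_3\sigma^{1/4}\le\rho\le\sup\rho_0+C_3\sigma^{1/4}.\tag{3.26}
$$
Choose $K_1$ by Lemma 3.6, then $K_2$ by Lemma 3.4, then $K_3$ by Lemma 3.5. We take them large enough that the improved bounds also hold at $T=0$. Finally choose $\sigma_0$. Then (3.12) and (3.26) improve the pointwise bounds in (3.2). This proves Proposition 3.1. ∎

### 3.2. Proof of Theorem 1.1 and Corollary 1.2

All the quantities in (3.2) depend continuously on $T$. By Proposition 3.1, (3.2) holds as long as the strong solution exists. With (3.3) and (3.6), this gives
$$
\|\rho-1\|_{H^2}+\varepsilon^{1/2}\|u\|_{H^2}+\|\theta-1\|_{H^2}\le C.
$$
By Proposition 2.1, the solution is global and unique. In the original variables, this bound is (1.6). The estimates (3.12) and (3.26) give (1.7), while (3.22) and (3.11) give (1.8).

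We have shown that $\nabla\rho\in L^2(0,\infty;H^1)$ and $(\nabla u,\nabla\theta)\in L^2(0,\infty;H^2)$. The stated regularity of the time derivatives follows from the mass equation, (3.7), (3.16) and the bounds for $f$ and $g$.

Hence $[u]^2$ and $[\theta]^2$ are integrable on $(0,\infty)$ together with their derivatives, so they tend to zero. The function $n^2$ is integrable, and by (3.25) its derivative is bounded above by an integrable function. It therefore tends to zero too. This proves Theorem 1.1.

In Corollary 1.2(i), the data satisfy (1.4) with a constant independent of large $\bar\theta$. Moreover, $\sigma\le C\bar\theta^{-4\gamma_0}$ and $|\theta_0/\bar\theta-1|\le C/\bar\theta$, so the bounds follow from (1.7). In part (ii), the quantities in (1.4) do not depend on $\Gamma$, and each term of $\sigma$ is at most a constant times a negative power of $\Gamma$. ∎

## 4. Sharpness of the Range of Exponents

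We now prove Theorem 1.3. Fix $M\ge1$.

### 4.1. The case $\alpha\le\frac12$: acoustic focusing

Choose a radial function $\varphi=\varphi(|x|)\in C_c^\infty$ such that
$$
\max|\varphi|=1,\qquad\max_{s>0}|(s\varphi(s))'|>2M.\tag{4.1}
$$
Any sufficiently thin bump around the unit sphere will do. For $n\ge2M$, consider
$$
\rho_0^n=\bar\rho\big(1+n^{-1}\varphi(x/n)\big).
$$

Suppose that none of these densities has the asserted property. Then for each $n$ there are arbitrarily large $\bar\theta_n\ge1$ for which a global strong solution satisfies (1.10) with $a=1/n$.

Measure density, temperature, velocity, length and time in the units $\bar\rho$, $\bar\theta_n$, $\bar\theta_n^{1/2}$, $n$ and $n\bar\theta_n^{-1/2}$. We obtain (1.1) with $S$ replaced by $\mu_nS$ and $\kappa$ by $\kappa_n\kappa$, where
$$
\mu_n=\frac{\bar\theta_n^{\alpha-1/2}}{n\bar\rho}\to0,\qquad\kappa_n=\frac{\bar\theta_n^{\beta-1/2}}{n\bar\rho}.
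$$
If $\beta\le\frac12$, then $\kappa_n\to0$. If $\beta>\frac12$, we choose $\bar\theta_n$ so large that $\kappa_n\to\infty$.

The data are now $(1+\varphi/n,0,1)$, and $|\rho-1|,|\theta-1|\le M/n\le\frac12$. The entropy identity gives
$$
\sup_{t\ge0}\|(\rho-1,u,\theta-1)\|^2+\int_0^\infty\big(\mu_n\|\nabla u\|^2+\kappa_n\|\nabla\theta\|^2\big)dt\le Cn^{-2}.\tag{4.2}
$$
Along a subsequence, $n(\rho-1,u,\theta-1)$ converges weakly-$*$ in $L^\infty(0,\infty;L^2)$ to some $(r,U,\vartheta)$. The limit satisfies $|r|,|\vartheta|\le M$.

Multiply the mass and momentum equations, in conservative form, by $n$. By (4.2), the quadratic terms are $O(1/n)$ in $L^1_{\rm loc}$ and the viscous stress is $O(\mu_n^{1/2})$ in $L^2$. With $p=r+\vartheta$, we obtain in the weak sense
$$
r_t+\operatorname{div}U=0,\qquad U_t+R\nabla p=0,\qquad(r,U)|_{t=0}=(\varphi,0).
$$

If $\kappa_n\to\infty$, then (4.2) gives $\nabla\vartheta=0$, and so $\vartheta=0$.

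If $\kappa_n\to0$, we use the balance law for $\mathsf s=\log\theta-R\log\rho$:
$$
\begin{aligned}
&(\rho\mathsf s)_t+\operatorname{div}\big(\rho\mathsf su-\kappa_n\kappa\theta^{\beta-1}\nabla\theta\big)\\
&\qquad=\mu_n\theta^{\alpha-1}S(u):\nabla u+\kappa_n\kappa\theta^{\beta-2}|\nabla\theta|^2.
\end{aligned}
$$
After multiplication by $n$, the flux and the right-hand side tend to zero in $L^1_{\rm loc}$, by (4.2). Hence $\vartheta-Rr=-R\varphi$.

In both cases,
$$
p_{tt}=c_s^2\Delta p,\qquad p(0)=\varphi,\qquad p_t(0)=0,
$$
with $c_s^2=R$ or $c_s^2=R(1+R)$. Solutions in $L^\infty(0,\infty;L^2)$ are unique, so $p$ is the smooth radial solution. At the origin, it equals
$$
p(t,0)=(s\varphi(s))'\big|_{s=c_st}.
$$
Since $|p|\le2M$, this contradicts (4.1). ∎

### 4.2. The case $\alpha>\frac12$, $\alpha+\beta\le1$: viscous heating

We compare (2.2) with the system obtained by setting $\varepsilon=\delta^{-1}=0$. With $D_t=\partial_t+U\cdot\nabla$, it reads
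$$
\begin{cases}
D_tr=-r\operatorname{div}U,\\
\operatorname{div}(\Theta^\alpha S(U))=R\nabla(r\Theta),\\
rD_t\Theta+Rr\Theta\operatorname{div}U=\Theta^\alpha S(U):\nabla U.
\end{cases}\tag{4.3}
$$
We call a solution *regular* if, uniformly on its time interval, $\frac12\le r,\Theta\le\frac32$ and
$$
r-1,\ \Theta-1\in H^1\cap C_b^1,\qquad U\in H^1\cap C_b^1,\qquad D_tU\in L^2.
$$

**Lemma 4.1.** *There are $T_0,c_0,C>0$ with the following property. For every $N\ge1$, (4.3) has a regular solution on $[0,T_0]$ such that*

- *$\Theta(0)=1$, and $r(0)-1$ is a nonzero Schwartz function with $\|r(0)-1\|_\infty\le C/N$;*
- *$\log\Theta-R\log r\ge c_0$ at some point at time $T_0$.*

*Proof.* **Step 1: The data.** Normalize the Fourier transform by $f=\int\hat f\,e^{ix\cdot\xi}d\xi$. Let $\hat\psi=(\xi_1^2-\xi_2^2)\chi(|\xi|)$, where $0\le\chi\in C_c^\infty(0,\infty)$ is nonzero. By symmetry, $\psi$ is real, $\psi(0)=0$, and $B_0=\mathcal R\psi(0)$ is a positive multiple of $\operatorname{diag}(1,-1,0)$. Put
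$$
\varphi_N=\frac1N\sum_{j=1}^N\psi(2^jx).
$$
Since $|\psi(x)|\le C\min\{|x|,|x|^{-1}\}$, we have
$$
\|\varphi_N\|_\infty\le C/N,\qquad\varphi_N(0)=0,\qquad\mathcal R\varphi_N(0)=B_0,\qquad\|\hat\varphi_N\|_1\le\|\hat\psi\|_1.
$$
We take $r(0)=r_0=1+s\varphi_N$, with a small $s>0$ independent of $N$.

For $\tau>0$, let $\mathcal A$ be the space with norm
$$
\|f\|_{\mathcal A}=\|(1+\tau|\xi|)^2\hat f\|_1+\tau\|(1+\tau|\xi|)^2\hat f\|_\infty.
$$
Then $\|fg\|_{\mathcal A}\le\|f\|_{\mathcal A}\|g\|_{\mathcal A}$ and $\|f\|_\infty\le\|f\|_{\mathcal A}$. Bounded Fourier multipliers act on $\mathcal A$ with norms independent of $\tau$. Also $\mathcal A\subset H^2\cap C_b^2$, and $\nabla\Delta^{-1}\mathcal A\subset L^2\cap L^\infty$. Choose $\tau=\tau(N)$ so small that $\|\varphi_N\|_{\mathcal A}\le2\|\hat\psi\|_1$.

**Step 2: The solution.** We work in Lagrangian coordinates, as in [4]. Write the flow as $y+\zeta(t,y)$, and set $\Xi=\nabla\zeta$ and $F=I+\Xi$. Then $r=r_0/\det F$, and the Eulerian velocity gradient is $\Xi_tF^{-1}$.

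Let $\mathbb S(B)=\mu(B+B^\top)+\lambda(\operatorname{tr}B)I$. By Piola's identity, the second equation of (4.3) is equivalent to
$$
\Xi_t=\nabla\mathcal L^{-1}\operatorname{div}\Big(R(r\Theta-1)\operatorname{cof}F+\mathbb S(\Xi_t)-\Theta^\alpha\,\mathbb S(\Xi_tF^{-1})\operatorname{cof}F\Big).
$$
The operator $\nabla\mathcal L^{-1}\operatorname{div}$ is a bounded multiplier. The last two terms are linear in $\Xi_t$ and cancel when $\Xi=0$ and $\Theta=1$. A Neumann series therefore expresses $\Xi_t$ as a power series in $(\Xi,\Theta-1,r_0-1)$. It converges in a ball of $\mathcal A$ whose radius is independent of $\tau$, and
$$
\Xi_t=k\mathcal R(r\Theta-1)+\text{terms of degree at least two}.
$$
Together with
$$
\Theta_t=r^{-1}\Theta^\alpha\,\mathbb S(\Xi_tF^{-1}):(\Xi_tF^{-1})-R\Theta\operatorname{tr}(\Xi_tF^{-1}),
$$
this is an analytic ordinary differential equation for $(\Xi,\Theta-1)$ in $\mathcal A$.

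For $s$ and $T_0$ small, independently of $N$, its solution with zero initial value exists on $[0,T_0]$ and satisfies
$$
\|(\Xi,\Theta-1)\|_{\mathcal A}\le Cst,\qquad\|\Xi_tF^{-1}-ks\mathcal R\varphi_N\|_{\mathcal A}\le C(st+s^2).\tag{4.4}
$$
The matrix $\Xi$ remains a gradient. Since $|\Xi|\le\frac12$, the map $y\mapsto y+\zeta$ is a diffeomorphism. The embeddings of Step 1, applied to $(\Xi,\Theta-1)$ and its time derivatives, show that the Eulerian solution is regular.

**Step 3: Entropy production.** By (4.3),
$$
D_t(\log\Theta-R\log r)=r^{-1}\Theta^{\alpha-1}S(U):\nabla U.
$$
Along the trajectory $y=0$, (4.4) gives $\nabla U=ksB_0+O(sT_0+s^2)$. We have $\mathbb S(B_0):B_0=2\mu|B_0|^2>0$. After decreasing $s$ and $T_0$, the entropy production on this trajectory is therefore at least $cs^2$. The initial entropy there is zero, so we may take $c_0=cs^2T_0$. ∎

**Lemma 4.2.** *Let $(r,U,\Theta)$ be a regular solution of (4.3) on $[0,T_0]$. Let $(\rho,u,\theta)$ be a strong solution of (2.2) with data $(r(0),0,\Theta(0))$, and suppose that $\frac12\le\rho,\theta\le\frac32$. Then*
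$$
\|(\rho-r)(T_0)\|^2+\|(\theta-\Theta)(T_0)\|^2\le C(\varepsilon+\delta^{-1}),
$$
*where $C$ is independent of $\varepsilon$ and $\delta$.*

*Proof.* Put $\varrho=\rho-r$, $v=u-U$ and $\vartheta=\theta-\Theta$. Subtracting the equations gives
$$
\begin{aligned}
\dot\varrho&=-\rho\operatorname{div}v-\varrho\operatorname{div}U-v\cdot\nabla r,\\
\varepsilon\rho\dot v-\operatorname{div}(\theta^\alpha S(v))&=\operatorname{div}\big((\theta^\alpha-\Theta^\alpha)S(U)\big)-R\nabla(\rho\theta-r\Theta)-\varepsilon\rho(D_tU+v\cdot\nabla U),\\
\rho\dot\vartheta-\delta^{-1}\kappa\operatorname{div}(\theta^\beta\nabla\theta)&=Q-\rho v\cdot\nabla\Theta,
\end{aligned}
$$
where $|Q|\le C(|\nabla v|^2+|\nabla v|+|\varrho|+|\vartheta|)$.

Test the second equation with $v$. By (2.1),
$$
\varepsilon\frac d{dt}\int\rho|v|^2dx+c\|\nabla v\|^2\le C\big(\|\varrho\|^2+\|\vartheta\|^2\big)+C\varepsilon\big(1+\|v\|^2\big).
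$$
Test the other two with $\rho\varrho$ and $\vartheta$. We use $|\vartheta|\le1$, together with
$$
\|v\cdot\nabla r\|+\|v\cdot\nabla\Theta\|\le C\|v\|_6\le C\|\nabla v\|,\qquad\int\theta^\beta\nabla\theta\cdot\nabla\vartheta\,dx\ge-C\|\nabla\Theta\|^2.
$$
This gives
$$
\frac d{dt}\int\rho(\varrho^2+\vartheta^2)\,dx\le C\big(\|\nabla v\|^2+\|\varrho\|^2+\|\vartheta\|^2+\delta^{-1}\big).
$$
Add a large multiple of the first inequality to the second. The resulting functional is $O(\varepsilon)$ at $t=0$, and Gronwall's inequality completes the proof. ∎

*End of the proof of Theorem 1.3.* Take the solution of Lemma 4.1, with $N$ so large that $a=\|r(0)-1\|_\infty$ satisfies
$$
Ma\le\tfrac12,\qquad2(1+R)Ma\le\tfrac12c_0.
$$
If $|\rho-1|,|\theta-1|\le Ma$, then $\log\theta-R\log\rho\le c_0/2$. On the other hand, $\log\Theta-R\log r>3c_0/4$ on a nonempty open set at time $T_0$. Hence there is $c_1>0$ such that every such pair $(\rho,\theta)$ satisfies
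$$
\|\rho-r(T_0)\|^2+\|\theta-\Theta(T_0)\|^2\ge c_1.\tag{4.5}
$$

Now set $\rho_0(x)=\bar\rho\,r(0,x/\ell)$. Since $\alpha+\beta\le1$, (2.3) gives $\delta^{-1}\le(\ell\bar\rho)^{-2}$ for all $\bar\theta\ge1$. Fix $\ell$ so large that $C\delta^{-1}<c_1/2$, where $C$ is the constant of Lemma 4.2. Since $\alpha>\frac12$, we also have $C\varepsilon<c_1/2$ for all large $\bar\theta$.

For these $\bar\theta$, a global strong solution satisfying (1.10) would, after rescaling, obey both Lemma 4.2 and (4.5). This is impossible. ∎
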